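\documentclass[reqno]{amsart}

\usepackage{amssymb, amsfonts}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\odd}{odd}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}
\title[A short proof of the Kim--Laza bound]{A short proof of the Kim--Laza bound on the second Betti number for hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Laza bounded the second Betti number of a compact hyper-K\"ahler manifold in terms of its dimension, under a conjectural condition on the LLV decomposition of its cohomology. We give a short proof of their theorem, with no character theory. The main inequality expresses the fact that the average eigenvalue of the Casimir operator on cohomology is at most the largest one.
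\end{abstract}

\maketitle

\section{Introduction}
A basic problem on the topology of compact hyper-K\"ahler manifolds is the following: {\it how large can the second Betti number be in a given dimension?} Part of its interest comes from a theorem of Huybrechts \cite{huy03}, by which the dimension and the unnormalized Beauville--Bogomolov lattice determine the diffeomorphism type up to finitely many choices. The answer is $22$ for surfaces, and $23$ for fourfolds by Beauville and Guan \cite{guan01}. In arbitrary dimension, Kim and Laza \cite{kl20} found a conditional bound (for other results, see Remark \ref{rem:history}). The aim of this note is to give a simpler proof of it.

Let $X$ be a compact hyper-K\"ahler manifold of dimension $2n$. By Looijenga--Lunts \cite{ll97} and Verbitsky \cite{ver96}, the cohomology $H^*(X) = H^*(X, \CC)$ is a module over the {\it LLV algebra} $\fg \cong \so(b_2(X) + 2, \CC)$. Its splitting into irreducible modules
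\begin{equation} \label{eq:llv}
H^*(X) = \bigoplus\nolimits_{\mu} V_\mu^{\oplus m_\mu}
\end{equation}
is called the {\it LLV decomposition}. The summands are indexed by their highest weights $\mu = (\mu_0, \dots, \mu_r)$, where $r = \lfloor b_2(X)/2 \rfloor$. Green, Kim, Laza and Robles proposed the following restriction on these weights, and verified it for the known deformation types.

\begin{conjecture}[\cite{gklr22}]
Every highest weight $\mu$ appearing in \eqref{eq:llv} satisfies
\begin{equation} \label{eq:conj}
|\mu| := |\mu_0| + \dots + |\mu_r| \le n .
\end{equation}
\end{conjecture}

Only the last coordinate of a highest weight can be negative, so $|\mu| = \mu_0 + \dots + \mu_{r-1} + |\mu_r|$. The result we reprove is the following.

\begin{maintheorem}[Kim--Laza \cite{kl20}]
Suppose that $X$ is a compact hyper-K\"ahler manifold of dimension $2n$ satisfying \eqref{eq:conj}. Then
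\begin{equation} \label{eq:bound}
b_2(X) \le \begin{cases}
\frac{21 + \sqrt{96n + 433}}{2} & \text{if } H^*_{\odd}(X) = 0, \\
2k + 1 & \text{if $k$ is odd and } H^k(X) \neq 0 .
\end{cases}
\end{equation}
\end{maintheorem}

\begin{remark} \label{rem:history}
The idea of bounding $b_2$ through Salamon's relation \cite{sal96} goes back to Beauville. Sawon \cite{saw15} and Kurnosov \cite{kur15} combined it with the LLV decomposition in low dimensions, under assumptions on the summands, and anticipated the first bound in \eqref{eq:bound} (see \cite[\S 1]{kl20}). Several recent preprints obtain bounds without assuming \eqref{eq:conj}. Fu, Wang, Wang and Zheng \cite{fwwz26} give $b_2 \le 23$ for $n = 3$. Building on recent work on the SYZ conjecture and on bases of Lagrangian fibrations, Fu, Wang and Zheng give $b_2 \le 8n + 13$ for $n \ge 5$ \cite{fwz26a} and $b_2 \le 23$ for $n \ge 10$ \cite{fwz26b}. These results require much more geometry. They do not cover all cases of \eqref{eq:bound}, and we do not use them.
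\end{remark}

Let us describe the argument and compare it with the original one, which is the only earlier proof we know. The second bound in \eqref{eq:bound} is elementary, and for it we follow \cite{kl20}. The difficulty lies in the first. As in \cite{kl20}, we read Salamon's relation as a formula for the trace of $h^2$, where $h$ is the degree operator. Kim and Laza compute this trace on each $V_\mu$ by expanding a specialization of the Weyl character formula to second order, with separate calculations in types B and D. They then maximize the result by an induction on weights. We replace both steps by considering one operator on $H^*(X)$, the Casimir operator $C$ of $\fg$. It is a sum of $\dim \fg$ terms of equal trace, one of which is $h^2/4$. So if there is no odd cohomology, Salamon's relation gives the average eigenvalue of $C$. Applying $C$ to a highest weight vector bounds each eigenvalue, and we get
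\[ \frac{n}{12} \dim \fg \ = \ \text{average eigenvalue of } C \ \le \ n (n + b_2) . \]
This is the first bound in \eqref{eq:bound}. The properties of $C$ involved are classical: they are the ingredients of the usual proof of Dynkin's formula for the index of a representation (\cite{dyn52}; cf.\ \cite[\S\S 6.2, 22]{hum72}). Our contribution is only their application to this problem. They take a few lines to prove, and we include the proofs.

\section{Cohomology as a module over the LLV algebra}
Throughout, $X$ is a compact hyper-K\"ahler manifold of dimension $2n \ge 2$, that is, a simply connected compact K\"ahler manifold with $H^{2,0}(X)$ spanned by a symplectic form. We put $b = b_2(X)$ and $r = \lfloor b/2 \rfloor$. The symplectic form, its conjugate and a K\"ahler class show that $b \ge 3$. The degree operator $h$ acts on $H^{2n+j}(X)$ by the scalar $j$.

We need two theorems about $X$, both of which are also used in \cite{kl20}. The first is the description of the LLV algebra (\cite[Prop 4.5]{ll97}, \cite{ver96}). Let $V$ be the orthogonal sum of $H^2(X)$, with its Beauville--Bogomolov form, and a hyperbolic plane $U$. Then the Lie algebra $\fg \subset \End H^*(X)$ generated by the Lefschetz operators and their duals is isomorphic to $\so(V)$. It contains $h$, which acts on $V$ by $0$ on $H^2(X)$ and by $\pm 2$ on the two isotropic lines of $U$. In particular, since $\dim V = b + 2 \ge 5$, the Lie algebra $\fg$ is simple, and $\dim \fg = \frac12 (b+1)(b+2)$.

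The second is Salamon's relation \cite[Thm 4.1]{sal96}, which by Poincar\'e duality can be written as
\[ \sum_{j=-2n}^{2n} (-1)^j j^2 \, b_{2n+j}(X) = \frac{n}{3} \sum_{j=-2n}^{2n} (-1)^j \, b_{2n+j}(X) . \]
When the odd Betti numbers vanish the signs disappear, so that
\begin{equation} \label{eq:salamon}
\tr_{H^*(X)} (h^2) = \frac{n}{3} \dim H^*(X) \qquad \text{if } H^*_{\odd}(X) = 0 .
\end{equation}

We use the standard coordinates for $\so(V)$. Choose $r+1$ mutually orthogonal hyperbolic planes in $V$, numbered from $0$ and starting with $U$. Let $t_i \in \fg$ act by $\pm 1$ on the isotropic lines of the $i$-th plane and by $0$ on its orthogonal complement, with the sign of $t_0$ fixed by
\[ h = 2 t_0 . \]
Then $t_0, \dots, t_r$ is a basis of a Cartan subalgebra. We write $\varepsilon_0, \dots, \varepsilon_r$ for the dual basis, and $\theta_i = \theta(t_i)$ for the coordinates of a weight or root $\theta$. The positive roots $\alpha > 0$ are
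\begin{equation} \label{eq:roots}
\varepsilon_i \pm \varepsilon_j \quad (0 \le i < j \le r), \qquad \text{together with } \ \varepsilon_0, \dots, \varepsilon_r \ \text{ if $b$ is odd}.
\end{equation}
The coordinates of a highest weight $\mu$ satisfy $\mu_0 \ge \dots \ge \mu_{r-1} \ge |\mu_r|$, and they lie either all in $\ZZ$ or all in $\frac12 + \ZZ$. Each weight of $V_\mu$ is obtained from $\mu$ by subtracting positive roots.

\section{Proof of Main Theorem}
Consider the nondegenerate invariant symmetric form $B(x, y) = \frac12 \tr_V (xy)$ on $\fg$. The $t_i$ are orthonormal for $B$. For each $\alpha > 0$, choose root vectors $x_\alpha \in \fg_\alpha$ and $y_\alpha \in \fg_{-\alpha}$ with $B(x_\alpha, y_\alpha) = 1$.

\begin{definition}
The \emph{Casimir operator} of a finite-dimensional $\fg$-module $W$ is
\begin{equation} \label{eq:casimir}
C = \sum_{i=0}^r t_i^2 + \sum_{\alpha > 0} (x_\alpha y_\alpha + y_\alpha x_\alpha) \ \in \ \End(W) .
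\end{equation}
\end{definition}

\begin{proposition} \label{prop:casimir}
The Casimir operator has the following properties.
\begin{enumerate}
\item For every finite-dimensional $\fg$-module $W$, we have $\tr_W (C) = \frac14 \dim \fg \cdot \tr_W (h^2)$.
\item On $V_\mu$, the operator $C$ is a real scalar $c(\mu) \le |\mu| \, (|\mu| + b)$.
\end{enumerate}
\end{proposition}

The proposition is proved in Section \ref{sec:casimir}. We first deduce the theorem from it.

\begin{proof}[Proof of Main Theorem]
Suppose that $H^*_{\odd}(X) = 0$. By \eqref{eq:conj} and Proposition \ref{prop:casimir}(2), every eigenvalue of $C$ on $H^*(X)$ is at most $n(n+b)$. Proposition \ref{prop:casimir}(1) and \eqref{eq:salamon} give the average of these eigenvalues. Hence
\begin{equation} \label{eq:average}
\frac{n (b+1)(b+2)}{24} = \frac{\tr_{H^*(X)} (C)}{\dim H^*(X)} \le n (n + b) .
\end{equation}
Thus $(b+1)(b+2) \le 24(n+b)$, or equivalently $(2b - 21)^2 \le 96n + 433$. This gives the first bound.

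Suppose now that $H^k(X) \neq 0$ with $k$ odd. Then $H^{4n-k}(X) \neq 0$ by Poincar\'e duality, so $t_0 = h/2$ has the eigenvalue $n - \frac{k}{2}$ on some summand $V_\mu$ of \eqref{eq:llv}. Every positive root has $\alpha_0 \in \{0, 1\}$, so $\mu_0 \in n - \frac{k}{2} + \ZZ_{\ge 0}$. In particular $\mu_0$, and with it every $\mu_i$, lies in $\frac12 + \ZZ$. Now \eqref{eq:conj} yields
\[ n \ge |\mu| \ge \left( n - \frac{k}{2} \right) + \frac{r}{2} . \]
Therefore $r \le k$, and $b \le 2r + 1 \le 2k + 1$.
\end{proof}

\section{Computation of the trace and the eigenvalues of $C$} \label{sec:casimir}
It remains to verify the two properties of $C$.

\begin{proof}[Proof of Proposition \ref{prop:casimir}]
(1) The bilinear form $\tr_W(xy)$ on $\fg$ is invariant. As $\fg$ is simple, Schur's lemma shows that it equals $\lambda B(x,y)$ for some scalar $\lambda$. So each of the $\dim \fg$ terms $t_i^2$, $x_\alpha y_\alpha$, $y_\alpha x_\alpha$ in \eqref{eq:casimir} has the same trace $\lambda$. One of these terms is $t_0^2 = h^2/4$.

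(2) The bases $(t_i, x_\alpha, y_\alpha)$ and $(t_i, y_\alpha, x_\alpha)$ of $\fg$ are dual under $B$. Thus $C$ is the image of $\mathrm{id}_{\fg}$ under the $\fg$-equivariant map $\End(\fg) \cong \fg \otimes \fg \to \End(V_\mu)$ given by $B$ and by composition of operators. It follows that $C$ commutes with $\fg$, so it is a scalar $c(\mu)$, which we can read off from a highest weight vector $v$.

The bracket $[x_\alpha, y_\alpha]$ lies in the Cartan subalgebra, and $B(t_i, [x_\alpha, y_\alpha]) = B([t_i, x_\alpha], y_\alpha) = \alpha_i$. Hence $[x_\alpha, y_\alpha] = \sum_i \alpha_i t_i$. Since $x_\alpha v = 0$, we get $(x_\alpha y_\alpha + y_\alpha x_\alpha) v = [x_\alpha, y_\alpha] v = (\sum_i \alpha_i \mu_i) v$, and so
\begin{equation} \label{eq:eigenvalue}
c(\mu) = \sum_{i=0}^r \mu_i \Big( \mu_i + \sum_{\alpha > 0} \alpha_i \Big) = \sum_{i=0}^r \mu_i (\mu_i + b - 2i) .
\end{equation}
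Here we used \eqref{eq:roots}, which gives $\sum_{\alpha > 0} \alpha_i = 2(r - i) + (b - 2r)$ for either parity of $b$. Finally $0 \le b - 2i \le b$, so the $i$-th term of \eqref{eq:eigenvalue} is at most $|\mu_i| \, (|\mu| + b)$. Summing over $i$ proves the claim.
\end{proof}

The proof of the Main Theorem is now complete. We close with two by-products.

\begin{remark}
Proposition \ref{prop:casimir}(1) for $W = V_\mu$, together with \eqref{eq:eigenvalue}, gives
\[ \frac{\tr_{V_\mu} (h^2)}{\dim V_\mu} = \frac{8 \sum_i \mu_i (\mu_i + b - 2i)}{(b+1)(b+2)} . \]
This is the formula for the invariant $s(V_\mu)$ that is derived from the Weyl character formula in \cite[\S 4]{kl20}. Up to normalization, it is Dynkin's index formula for $\so(b+2)$.
\end{remark}

\begin{remark}
Assume \eqref{eq:conj} and $H^*_{\odd}(X) = 0$. Equality holds in \eqref{eq:average} exactly when $c(\mu) = n(n+b)$ for all $\mu$ in \eqref{eq:llv}. Since $b - 2i < b$ for $i > 0$, the estimate following \eqref{eq:eigenvalue} shows that $c(\mu) = n(n+b)$ exactly when $\mu = (n, 0, \dots, 0)$. Each summand of this highest weight contains the line $H^{4n}(X)$, so there is only one, the Verbitsky component. Thus the first inequality in \eqref{eq:bound} is an equality if and only if the Verbitsky component is all of $H^*(X)$. This happens for K3 surfaces and for fourfolds of $\mathrm{K3}^{[2]}$ type.
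\end{remark}

\end{document}
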